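\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\bar}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CK}{\CC_K}
\newcommand{\ints}{{\mathcal O}}
\newcommand{\khat}{\hat{k}}
\newcommand{\Fat}{{\mathcal F}}
\newcommand{\Jul}{{\mathcal J}}
\newcommand{\PCK}{\PP^1(\CK)}
\newcommand{\Pkhat}{\PP^1(\khat)}
\newcommand{\Dbar}{\bar{D}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\charact}{char}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Wandering Domains and Backward Orbits]
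{Wandering Domains and Backward Orbits in Non-Archimedean Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a discretely valued field of residue characteristic zero.
Benedetto proved that every wandering domain of a rational function
$\phi\in K(z)$ eventually lands in a residue class of a coordinate in
which some iterate of $\phi$ has nontrivial reduction. We give a short
proof, based on the distance from a wandering orbit to the backward
orbit of its starting point. It treats all four notions of Fatou
component at once. We also reprove the companion existence theorem
without height functions.
\end{abstract}

\maketitle

A complex rational function has no wandering Fatou components, by a
theorem of Sullivan \cite{Sul}. Over a non-archimedean field the
situation depends on the residue field. Benedetto \cite{Ben00} ruled
out wandering domains over $p$-adic fields under a hypothesis on the
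critical points. In \cite{Ben05} he showed that larger residue fields
allow a simple kind of wandering domain, and that for discretely valued
fields of residue characteristic zero there is no other kind. The
purpose of this paper is to simplify the proofs of those two results.

Our notation is as follows.
\begin{tabbing}
\hspace{1.3in} \= \kill
$K$ \> a field, complete under a nontrivial non-archimedean $|\cdot|$ \\
$\CK$ \> the completion of an algebraic closure of $K$ \\
$\ints$ \> the ring $\{x\in\CK : |x|\leq 1\}$ \\
$k$, $\khat$ \> the residue fields of $K$ and $\CK$ \\
$D(a,r)$, $\Dbar(a,r)$ \> the disks $|z-a|<r$ and $|z-a|\leq r$ in $\CK$
\end{tabbing}
Four types of Fatou component are considered in \cite{Ben05}: analytic
components, D-components, dynamical components, and dynamical
D-components. They are recalled in Section~\ref{sect:back}.

\begin{thmA}[Benedetto]
Assume that $k$ is not algebraic over a finite field. If $\phi\in K(z)$
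has nontrivial reduction of degree at least two, then it has a wandering
dynamical component and dynamical D-component $U$ all of whose forward
images have the form $D(b,1)$ with $|b|\leq 1$. If the Julia set meets
infinitely many residue classes, then $U$ is a wandering component of
all four types. Functions with all these properties exist over $K$.
\end{thmA}

The main result is the converse.

\begin{thmB}[Benedetto]
Assume that $K$ is discretely valued and $\charact k=0$. Let $U$ be a
wandering component, of any of the four types, of $\phi\in K(z)$. Then
for some $M\geq 0$, $N\geq 1$, and $g\in\PGL(2,\CK)$, the function
$\psi=g\circ\phi^N\circ g^{-1}$ has nontrivial reduction, and the
component of $\psi$ that contains $g(\phi^M(U))$ is $D(0,1)$.
\end{thmB}

We prove both theorems in the stronger forms
\cite[Theorems~4.2 and~5.1]{Ben05}; see Theorems~\ref{thm:exist}
and~\ref{thm:main} below.

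Theorem~B is an ingredient in the work of DeMarco and Faber \cite{DF} on
degenerations of complex maps. Later treatments of it are set in the
Berkovich projective line; see \cite[Chapter~11]{Ben19}, Trucco
\cite{Tru} for polynomials, and Birkett \cite{Bir} and Nie and Zhao
\cite{NZ} for extensions to skew products and twisted maps. The closest
antecedent of our argument is the original proof in \cite{Ben05}. We
take three ideas from it: putting a point of $U$ at $\infty$, enlarging
disks by means of the discrete valuation, and applying the pigeonhole
principle near a pole.

That proof follows the dynamical D-components themselves. It first
arranges that each maps onto the next, using a bound on the number of
disks whose preimage is not a union of disks. One enlargement argument
then puts the radii in a discrete value group, and a second finds poles
or critical points on the closed disks. A case analysis of nested disks
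follows, and at the end the result is transferred to the other three
types.

We follow instead a single sequence of numbers: the distance $r_n$ from
$a_n=\phi^n(\infty)$ to the backward orbit of $\infty$. This sequence
makes no reference to the type of component, and it does not matter
whether one disk maps onto the next. One enlargement shows that
$\Dbar(a_n,r_n)$ contains a pole or a critical point infinitely often.
The case analysis is replaced by the remark that a disk which misses a
set has all its points at the same distance from that set. The only
analysis needed is Hsia's criterion and the Newton polygon.

For Theorem~A, the proof in \cite{Ben05} finds wandering points of the
reduced map using canonical heights. We find them near a fixed point,
using two absolute values on $\khat$ and weak approximation. Invariant
$p$-adic neighborhoods were used for similar purposes by Amerik,
Bogomolov, and Rovinsky \cite{ABR} and by Amerik \cite{Ame}, and
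imposing open conditions at several places is the idea behind Xie's
adelic topology \cite{Xie}. We also replace the study of iterated annuli
in \cite{Ben05} by a comparison of one polynomial coefficient.

Sections~\ref{sect:back} and~\ref{sect:red} set up components and
reduction. Theorem~A is proved in Section~\ref{sect:exist} and
Theorem~B in Section~\ref{sect:czero}; the two sections are independent.
The appendix contains a standard lemma on disks. It also checks a point
that is left implicit in \cite{Ben05}, namely that the component found
for $\phi$ remains a component for $\phi^N$.

\section{Fatou components}
\label{sect:back}

A \emph{disk} in $\PCK$ is a set $D(a,r)$ or $\Dbar(a,r)$ with $r>0$, or
the complement of one. When $r\in|\CK^*|$, the disks $D(a,r)$ and
$\PCK\setminus\Dbar(a,r)$ are called \emph{rational open}, and their
complements \emph{rational closed}. A \emph{connected affinoid} is the
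complement of finitely many pairwise disjoint disks; it is
\emph{rational open} if these disks are rational closed.

We write $\rho$ for the spherical metric. It is an ultrametric, it is
invariant under $\PGL(2,\ints)$, and it equals $|x-y|$ on $\ints$. The
\emph{Fatou set} $\Fat_\phi$ of a rational function $\phi$ consists of
the points near which the iterates $\phi^n$ are equicontinuous for
$\rho$. Its complement is the \emph{Julia set} $\Jul_\phi$. Both are
completely invariant, and neither changes if $\phi$ is replaced by an
iterate.

A set $E$ is \emph{backward invariant} if $\phi^{-1}(E)\subseteq E$. If
$W$ misses such a set, then so does every $\phi^n(W)$. Conversely, the
complement of $\bigcup_{n\geq 0}\phi^n(W)$ is backward invariant. If
$\phi$ is nonconstant and $y$ is not periodic, then the backward orbit
$\bigcup_{j\geq 0}\phi^{-j}(y)$ is an infinite backward invariant set,
because the sets $\phi^{-j}(y)$ are nonempty and pairwise disjoint.

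\begin{defin}
For each of the four types, the \emph{admissible} sets $W$ for $\phi$
are the following.
\begin{itemize}
\item Analytic: connected affinoids contained in $\Fat_\phi$.
\item D: disks contained in $\Fat_\phi$.
\item Dynamical: rational open connected affinoids for which
$\bigcup_{n\geq 0}\phi^n(W)$ omits infinitely many points.
\item Dynamical D: rational open disks with the same property.
\end{itemize}
The \emph{component} of a point $x\in\Fat_\phi$ is the union of the
admissible sets that contain $x$.
\end{defin}

These are the definitions of \cite[Section~1]{Ben05}, and we work in the
framework set up there: components of a given type are open, any two are
equal or disjoint, and $\phi$ maps each into another. A component $U$ is
\emph{wandering} if the components containing $\phi^n(U)$, for
$n\geq 0$, are all distinct. Two points, or two components, lie in the
same \emph{grand orbit} if their forward orbits meet.

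Hsia's criterion \cite{Hsia} says that a disk $W$ lies in $\Fat_\phi$ if
$\bigcup_{n\geq 0}\phi^n(W)$ omits at least two points. It gives the
following at once.

\begin{lemma}
\label{lem:adm}
A rational open disk that misses an infinite backward invariant set is
admissible for all four types. \qed
\end{lemma}

\section{Nontrivial reduction}
\label{sect:red}

For $\alpha\in\Pkhat$, the \emph{residue class} $W_\alpha$ is the set of
points of $\PCK$ that reduce to $\alpha$. The residue classes are the
open balls of radius $1$ for $\rho$.

\begin{lemma}
\label{lem:two}
Let $W$ be a connected affinoid that meets two residue classes. Then
each of the disks removed to form $W$ lies in a single class. Thus $W$
contains all but finitely many classes, and all but one if $W$ is a
disk.
\end{lemma}

\begin{proof}
A disk in $\CK$ either lies in one class or contains $\Dbar(0,1)$.
Taking complements, every disk in $\PCK$ either lies in one class or
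contains every class but at most one. A removed disk cannot be of the
second kind.
\end{proof}

Write a rational function of degree $d$ as $\psi=[F:G]$, where $F,G$ are
coprime forms of degree $d$ over $\ints$ with at least one unit
coefficient between them. Cancel the greatest common divisor $H$ of
their reductions to get $\bar{\psi}=[\bar{F}/H:\bar{G}/H]$. Following
Rivera-Letelier, we say that $\psi$ has \emph{nontrivial reduction} if
$\bar{\psi}$ is nonconstant. In that case let $s_\alpha$ be the order of
vanishing of $H$ at $\alpha$, and let $m_\alpha\geq 1$ be the local
degree of $\bar{\psi}$ at $\alpha$. The finitely many $\alpha$ with
$s_\alpha>0$ are called \emph{bad}. The next lemma is well known; see
\cite{Riv} and \cite[Proposition~3.10]{Fab}.

\begin{lemma}
\label{lem:count}
Let $\psi$ have nontrivial reduction. Counted with multiplicity, a point
$y$ has $s_\alpha+m_\alpha$ preimages in $W_\alpha$ if
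$y\in W_{\bar{\psi}(\alpha)}$, and $s_\alpha$ otherwise. Hence
$\psi(W_\alpha)$ is $\PCK$ if $\alpha$ is bad, and is
$W_{\bar{\psi}(\alpha)}$ if not.
\end{lemma}

\begin{proof}
Write $y=[y_0:y_1]$ with $\max\{|y_0|,|y_1|\}=1$. The form $y_1F-y_0G$
has nonzero reduction. Factoring it into linear forms shows that its
number of zeros in $W_\alpha$ is the order of that reduction at
$\alpha$, which is the number stated.
\end{proof}

Suppose that $E$ is backward invariant under $\psi$, and that the set
$T$ of reductions of points of $E$ is finite. Lemma~\ref{lem:count}
gives $\bar{\psi}^{-1}(T)\subseteq T$. Since $\bar{\psi}$ is surjective,
counting shows that
\begin{equation}
\label{eq:perm}
\text{$\bar{\psi}$ permutes $T$, and each point of $T$ has only one
preimage.}
\end{equation}

\begin{lemma}
\label{lem:degree}
Let $\psi$ have nontrivial reduction, and let $W$ be admissible for
$\psi$, of one of the two dynamical types. If $W$ meets two residue
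classes, then $\deg\bar{\psi}=1$, and $\bar{\psi}$ permutes a finite set
$T$ that contains every bad point. If $W$ is a disk, $T$ can be taken to
be a single point.
\end{lemma}

\begin{proof}
Let $E$ be the infinite set omitted by the forward images of $W$, and
let $T$ be its reduction. By Lemma~\ref{lem:two}, $E$ is covered by
finitely many rational closed disks, each inside a residue class, and by
one such disk if $W$ is a disk. So $T$ is finite, and the largest
$\rho$-diameter $\delta$ of the sets $E\cap W_\alpha$ satisfies
$0<\delta<1$. By Lemma~\ref{lem:count}, $T$ contains the bad points. By
\eqref{eq:perm}, $m_\alpha=m:=\deg\bar{\psi}$ for all $\alpha\in T$.

Take $x,y\in E$ in the same class $W_\beta$, and let $\alpha\in T$ be
the preimage of $\beta$. Change coordinates in the source and the target
by elements of $\PGL(2,\ints)$, so that $W_\alpha$ and $W_\beta$ become
$D(0,1)$, and $E\cap W_\alpha$ lies in $\Dbar(0,\delta)$. Put
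$s=s_\alpha$, $f(z)=F(z,1)$, and $h(z)=G(z,1)$. The coefficient of $z^s$
in $h$ is a unit. The polynomial $f-xh$ has $s+m$ zeros in $D(0,1)$, and
they all lie in $\Dbar(0,\delta)$ because $E$ is backward invariant. It
is the product of the monic polynomial with these zeros and an element
of $\ints[z]$, so its coefficient of $z^s$ has absolute value at most
$\delta^m$. The same holds for $f-yh$. Subtracting gives
$|x-y|\leq\delta^m$. Therefore $\delta\leq\delta^m$, and $m=1$.
\end{proof}

\section{Existence of wandering domains}
\label{sect:exist}

We use two facts from valuation theory. A non-archimedean absolute value
extends to any larger field. If $|\cdot|_1$ and $|\cdot|_2$ are
inequivalent nontrivial absolute values on a field, then for any
elements $y_1,y_2$ there are elements $x$ that make both $|x-y_1|_1$ and
$|x-y_2|_2$ arbitrarily small (weak approximation,
\cite[Chapter~XII]{Lang}).

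\begin{lemma}
\label{lem:wand}
If $k$ is not algebraic over a finite field and $f\in\khat(z)$ has
degree at least two, then $\Pkhat$ contains infinitely many grand orbits
of points that are not preperiodic.
\end{lemma}

\begin{proof}
Move a fixed point of $f$ to $0$, and let $\lambda=f'(0)$. Some subfield
of $\khat$ containing $\lambda$ is a number field or a field of rational
functions in one variable. Indeed, adjoin $\lambda$ to the prime field,
and adjoin a transcendental element as well if the result is finite.
Extending the finite places of this subfield gives infinitely many
inequivalent nontrivial non-archimedean absolute values on $\khat$. If
$\lambda\neq 0$, all but finitely many of them give $\lambda$ absolute
value $1$.

Suppose $\lambda=0$, and take any one of them, $|\cdot|_1$. After
scaling $z$, there are $m\geq 2$ and $0<\eps<1$ such that
$|f(z)|_1=|z|_1^m$ for $|z|_1\leq\eps$. The points with
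$\eps^m<|z|_1\leq\eps$ are not preperiodic, and two of them with
different absolute values have disjoint orbits. Infinitely many absolute
values occur, since $\khat$ is algebraically closed.

Suppose $\lambda\neq 0$, and take two with $|\lambda|_1=|\lambda|_2=1$.
The rational function $(f(z)-f(w))/(z-w)$ has the value $\lambda$ at
$(0,0)$. So for small $\eps$, $f$ maps each of the sets
$\Delta_i=\{|z|_i<\eps\}$ isometrically into itself. Since
$\deg f\geq 2$, the point $0$ has a second preimage, which we may take
to be $1$. By weak approximation there are points $x$ with $|x|_1$
arbitrarily small and with
\[
x\in\Delta_1,\qquad x\notin\Delta_2,\qquad f(x)\in\Delta_2 .
\]
The last two conditions show that $x$ is not periodic. As $f$ is
injective on $\Delta_1$, it is not preperiodic either. Finally,
$|f^n(x)|_1=|x|_1\neq 0$ for all $n$, so these points lie in infinitely
many grand orbits.
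\end{proof}

\begin{thm}
\label{thm:exist}
Assume that $k$ is not algebraic over a finite field, and let
$\phi\in K(z)$ have nontrivial reduction of degree at least two. Then
there are $\beta_1,\beta_2,\ldots\in\khat$ such that the points
$\bar{\phi}^n(\beta_i)$, for $n\geq 0$ and $i\geq 1$, are distinct
elements of $\khat$, and
$\phi^n(W_{\beta_i})=W_{\bar{\phi}^n(\beta_i)}$. The classes
$W_{\beta_i}$ are wandering components, in distinct grand orbits,
\begin{itemize}
\item[a.] of both dynamical types;
\item[b.] of type D, if $\Jul_\phi$ meets at least two residue classes;
\item[c.] of analytic type, if $\Jul_\phi$ meets infinitely many residue
classes.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:wand}, choose non-preperiodic points $\beta_i$ in
distinct grand orbits of $\bar{\phi}$. Replace each by a forward image
whose orbit avoids $\infty$ and the bad points. Lemma~\ref{lem:count}
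then gives the formula for $\phi^n(W_{\beta_i})$. The forward images of
each of these classes omit $W_\infty$, so the classes are admissible by
Lemma~\ref{lem:adm}. They are whole components because no admissible set
meets two classes. In case~(a) this is Lemma~\ref{lem:degree}. In
cases~(b) and~(c), such a set would meet $\Jul_\phi$ by
Lemma~\ref{lem:two}.
\end{proof}

The following example completes the proof of Theorem~A.

\begin{example}
Take $\tau\in K$ with $0<|\tau|<1$, and let
\[
\phi(z)=\frac{z(z^2+z+1)}{z+\tau},
\qquad\text{so that}\qquad \bar{\phi}(z)=z^2+z+1 .
\]
The fixed point $0$ has multiplier $1/\tau$, so it lies in $\Jul_\phi$.
If $\Jul_\phi$ met only finitely many residue classes, then by
\eqref{eq:perm} the point $\bar{\phi}(0)=1$ would have only one preimage
under $\bar{\phi}$. But it has two, $0$ and $-1$, in every
characteristic.
\end{example}

\section{Residue characteristic zero}
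\label{sect:czero}

Every nonempty open subset of $\PCK$ contains a point algebraic over
$K$, so the next theorem implies Theorem~B.

\begin{thm}
\label{thm:main}
Assume that $K$ is discretely valued and $\charact k=0$. Let $U$ be a
wandering component of $\phi\in K(z)$, of any of the four types, and let
$L\subseteq\CK$ be a finite extension of $K$ such that $U$ meets
$\PP^1(L)$. Then there are $M\geq 0$, $N\geq 1$, and $g\in\PGL(2,L)$
such that $\psi=g\circ\phi^N\circ g^{-1}$ has nontrivial reduction,
$D(0,1)$ is a wandering component of $\psi$ of the same type as $U$, and
$g(\phi^M(U))\subseteq D(0,1)$.
\end{thm}

\begin{proof}
({\em i}). Conjugating by an element of $\PGL(2,L)$, assume that
$\infty\in U$ and $\phi\in L(z)$. Let $U_n$ be the component containing
$a_n=\phi^n(\infty)$, and let
\[
P=\bigcup_{j\geq 0}\phi^{-j}(\infty).
\]
The $U_n$ are pairwise disjoint, so $\phi$ is nonconstant and $P$ is
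infinite. From now on $n\geq 1$. Then $a_n\in L$ and $U_n$ misses $P$.
Define
\[
r_n=\dist(a_n,P\setminus\{\infty\})>0,\qquad
D_n=D(a_n,r_n),\qquad B_n=\Dbar(a_n,r_n),
\]
where distance is measured with $|\cdot|$. The disk $D_n$ misses $P$, so
$D_n\subseteq U_n$ by Lemma~\ref{lem:adm}, applied to the rational open
disks about $a_n$ inside $D_n$. By Lemma~\ref{lem:disk}(a), $\phi(D_n)$
is an open disk about $a_{n+1}$. It also misses $P$, so
\begin{equation}
\label{eq:into}
\phi(D_n)\subseteq D_{n+1}.
\end{equation}
Let $S\subseteq\CK$ be the finite set consisting of the poles of $\phi$
and the zeros of $\phi'$. The value group $\Gamma$ of the finite
extension $L(S)$ of $K$ is discrete. For $r>0$, write $r^+$ for the
least element of $\Gamma$ greater than $r$.

({\em ii}). \emph{Infinitely many $B_n$ meet $S$.}
Suppose that $B_n$ misses $S$ for all $n\geq n_0$. For these $n$, the
distances from $a_n$ to the points of $S$ lie in $\Gamma$ and exceed
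$r_n$, so $D(a_n,r_n^+)$ misses $S$ too. Put
$\lambda_n=|\phi'(a_n)|\in\Gamma$. By Lemma~\ref{lem:disk}(b),
\[
\phi\bigl(D(a_n,r)\bigr)=D(a_{n+1},\lambda_n r)
\qquad\text{for } 0<r\leq r_n^+ .
\]
Now \eqref{eq:into} gives $\lambda_nr_n\leq r_{n+1}$, and hence
$\lambda_nr_n^+=(\lambda_nr_n)^+\leq r_{n+1}^+$. So $\phi$ maps
$D(a_n,r_n^+)$ into $D(a_{n+1},r_{n+1}^+)$. In particular
$D(a_{n_0},r_{n_0}^+)$ misses $P$, contrary to the definition of
$r_{n_0}$.

({\em iii}). \emph{Some disk occurs infinitely often among the $B_n$.}
Suppose first that a pole $c$ lies in infinitely many $B_n$. Since
$c\in P$, each of these is $\Dbar(c,|a_n-c|)$. The points $a_n$ avoid
the neighborhood $U$ of $\infty$ and the neighborhood $\phi^{-1}(U)$ of
$c$. So the radii $|a_n-c|\in\Gamma$ are bounded above and away from
zero, and take only finitely many values.

Otherwise $B_n$ contains no pole for large $n$. For such $n$,
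\eqref{eq:into} and Lemma~\ref{lem:disk}(a) give
$\phi(B_n)\subseteq B_{n+1}$, and therefore $B_n$ misses $P$. By
({\em ii}), some $c\in S$ lies in infinitely many of these disks. All
points of $B_n$ are at the same distance from $P\setminus\{\infty\}$, so
each of these disks is $\Dbar(c,\dist(c,P\setminus\{\infty\}))$.

({\em iv}). Let $I$ be an infinite set of indices on which $B_n$ is
constant, and choose $M<M+N$ in $I$. The disks $D_n$ with $n\in I$ are
pairwise disjoint, so $|a_m-a_n|=r_M$ for distinct $m,n\in I$. Conjugate
by
\[
z\longmapsto\frac{z-a_M}{a_{M+N}-a_M},
\]
which is defined over $L$, and keep the same notation. We let $g$ be the
composite of our two changes of coordinate, so that $\psi$ is now
$\phi^N$. The $D_n$ with $n\in I$ have become distinct residue classes,
with $D_M=D(0,1)$ and $D_{M+N}=D(1,1)$.

No admissible set for $\phi$ meets two residue classes. Such a set would
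contain two of the points $a_n$ by Lemma~\ref{lem:two}, and they would
lie in the same component. Thus every component of $\phi$ lies within
one class, and $U_n=D_n$ for $n\in I$. In particular
$\phi^M(U)\subseteq D(0,1)$.

({\em v}). \emph{The reduction of $\psi$ is nontrivial.}
Write $\psi-1=f/h$ with $f,h$ coprime polynomials and $h(0)=1$. Since
$\psi$ maps $D(0,1)$ into $D(1,1)$, the polynomial $h$ has no zeros in
$D(0,1)$. So $h\in\ints[z]$, and $|h|=1$ on $D(0,1)$. Then $|f|<1$
there, so $f\in\ints[z]$ by Lemma~\ref{lem:disk}(a), and $\bar{f}(0)=0$.
If $\bar{\psi}$ were constant, we would have $\bar{f}=0$, and $\psi$
would map all but finitely many classes into $D(1,1)=U_{M+N}$. But for
$n\in I\setminus\{M\}$ it maps the class $U_n$ into $U_{n+N}$.

Finally, Lemma~\ref{lem:count} gives
$W_{\bar{\psi}^j(0)}\subseteq\psi^j(D(0,1))\subseteq U_{M+jN}$ for all
$j\geq 0$, and by ({\em iv}) these are equalities. The classes
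$\psi^j(D(0,1))$ are therefore distinct. They miss $P$, so they are
admissible for $\psi$. By ({\em iv}) and Lemma~\ref{lem:iterate}, no
admissible set for $\psi$ meets two classes. Hence they are components
of $\psi$, and $D(0,1)$ is wandering.
\end{proof}

\appendix
\section{Disks and iterates}

\subsection{Rational functions on disks}
The following lemma is standard. We include the proof to show where the
residue characteristic enters.

\begin{lemma}
\label{lem:disk}
Let $\phi\in\CK(z)$ be nonconstant, with no pole in $D(a,r)$. Let
$\sum c_j(z-a)^j$ be its Taylor series, and put
$s=\sup_{j\geq 1}|c_j|r^j$.
\begin{itemize}
\item[a.] $\phi(D(a,r))=D(c_0,s)$. If $\Dbar(a,r)$ also contains no
pole, then $\phi$ maps it into $\Dbar(c_0,s)$.
\item[b.] If $\charact k=0$ and $\phi'$ has no zero in $D(a,r)$, then
$s=|\phi'(a)|\,r$.
\end{itemize}
\end{lemma}

\begin{proof}
By partial fractions, $s$ is finite and the series converges to $\phi$
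on every disk about $a$ that contains no pole. The Newton polygon
\cite[Chapter~6]{Rob} shows that a series $\sum b_j(z-a)^j$ converging
on $D(a,r)$, with $b_0\neq 0$, has no zero there if and only if
$|b_j|r^j\leq|b_0|$ for all $j$. Applied to $\phi-w$ for $w\neq c_0$,
this gives the first part of~(a). The second part is the ultrametric
inequality. Applied to $\phi'$, it gives $|jc_j|r^{j-1}\leq|c_1|$, and
(b) follows because $|j|=1$.
\end{proof}

\subsection{Passing to an iterate}
The last lemma reflects the fact that the Berkovich Fatou set does not
change under iteration \cite[Proposition~8.2]{Ben19}. We give a direct
proof. The invariant affinoids in it are of the kind studied by
Rivera-Letelier \cite{Riv}.

\begin{lemma}
\label{lem:iterate}
Assume that $\charact K=0$, that $\phi$ has a wandering component, and
that $\psi=\phi^N$ has nontrivial reduction. If an admissible set for
$\psi$ meets two residue classes, then so does an admissible set for
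$\phi$ of the same type.
\end{lemma}

\begin{proof}
Since $\Fat_\psi=\Fat_\phi$, only the dynamical types need an argument.
Note that $d=\deg\phi\geq 2$. Indeed, $\phi$ is not constant, and a map
of degree one is conjugate to $z+1$ or to $cz$ with $|c|\leq 1$. For
those maps $\infty$ is fixed and all large rational disks $D(0,R)$ are
admissible, so no component wanders.

By Lemma~\ref{lem:degree}, $\deg\bar{\psi}=1$. Let $T$ be the set given
there, choose $c_\alpha\in W_\alpha$ for each $\alpha\in T$, and put
\[
V_t=\{z:\rho(z,c_\alpha)>t\text{ for all }\alpha\in T\},
\qquad
V=\bigcap_{t<1}V_t=\bigcup_{\alpha\notin T}W_\alpha .
\]
For $t\in|\CK^*|$ with $t<1$, the set $V_t$ is a rational open connected
affinoid meeting two classes, and it is a disk if $T$ is one point. We
show that $V_t$ is admissible for $\phi$ when $t$ is close to $1$.

By Lemma~\ref{lem:count}, $\psi$ maps $V$ injectively into itself. Given
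$\alpha\in T$, move $c_\alpha$ in the source and
$c_{\bar{\psi}(\alpha)}$ in the target to $0$ by elements of
$\PGL(2,\ints)$. The polynomials $F(z,1)$ and $G(z,1)$ of
Section~\ref{sect:red} then have $s_\alpha+1$ and $s_\alpha$ zeros in
$D(0,1)$, and their remaining factors have absolute value $1$ there. So
$|\psi(z)|=|z|$ when $|z|<1$ is close to $1$. It follows that
$\psi(V_t)\subseteq V_t$ for $t$ close to $1$.

The map $\psi$ is injective on each $\phi^j(V)$ with $0\leq j<N$, since
$\phi^{N-j}\circ\psi\circ\phi^j=\psi^2$ is injective on $V$. The
wandering component supplies infinitely many nonperiodic points; choose
one that is not a critical value of $\psi$. It has $d^N>N$ preimages
under $\psi$, so one of them, $y$, lies in none of these $N$ sets. The
finite set $\bigcup_{j<N}\phi^{-j}(y)$ misses $V$, and hence misses
$V_t$ for $t$ close to $1$. For such $t$ the set
\[
\bigcup_{n\geq 0}\phi^n(V_t)=\bigcup_{0\leq j<N}\phi^j(V_t)
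\]
omits $y$. It therefore omits the backward orbit of $y$, which is
infinite because $y$ is not periodic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ame}
E.~Amerik,
Existence of non-preperiodic algebraic points for a rational self-map of
infinite order,
{\em Math. Res. Lett.} {\bf 18} (2011), 251--256.

\bibitem{ABR}
E.~Amerik, F.~Bogomolov, and M.~Rovinsky,
Remarks on endomorphisms and rational points,
{\em Compositio Math.} {\bf 147} (2011), 1819--1842.

\bibitem{Ben00}
R.~Benedetto,
$p$-adic dynamics and Sullivan's no wandering domains theorem,
{\em Compositio Math.} {\bf 122} (2000), 281--298.

\bibitem{Ben05}
R.~Benedetto,
Wandering domains and nontrivial reduction in non-archimedean dynamics,
{\em Illinois J. Math.} {\bf 49} (2005), 167--193; arXiv:math/0312034.

\bibitem{Ben19}
R.~Benedetto,
{\em Dynamics in One Non-Archimedean Variable},
Grad. Stud. Math. 198, Amer. Math. Soc., Providence, 2019.

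\bibitem{Bir}
R.~Birkett,
Skew products on the Berkovich projective line,
arXiv:2310.17628.

\bibitem{DF}
L.~DeMarco and X.~Faber, with an appendix by J.~Kiwi,
Degenerations of complex dynamical systems II: analytic and algebraic
stability,
{\em Math. Ann.} {\bf 365} (2016), 1669--1699.

\bibitem{Fab}
X.~Faber,
Topology and geometry of the Berkovich ramification locus for rational
functions,
{\em Manuscripta Math.} {\bf 142} (2013), 439--474.

\bibitem{Hsia}
L.-C.~Hsia,
Closure of periodic points over a non-archimedean field,
{\em J. London Math. Soc.} (2) {\bf 62} (2000), 685--700.

\bibitem{Lang}
S.~Lang,
{\em Algebra}, revised 3rd ed.,
Springer-Verlag, New York, 2002.

\bibitem{NZ}
H.~Nie and S.~Zhao,
Berkovich dynamics of twisted rational maps,
arXiv:2311.02498.

\bibitem{Riv}
J.~Rivera-Letelier,
Dynamique des fonctions rationnelles sur des corps locaux,
{\em Ast\'erisque} {\bf 287} (2003), 147--230.

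\bibitem{Rob}
A.~Robert,
{\em A Course in $p$-adic Analysis},
Springer-Verlag, New York, 2000.

\bibitem{Sul}
D.~Sullivan,
Quasiconformal homeomorphisms and dynamics I,
{\em Ann. of Math.} (2) {\bf 122} (1985), 401--418.

\bibitem{Tru}
E.~Trucco,
Wandering Fatou components and algebraic Julia sets,
{\em Bull. Soc. Math. France} {\bf 142} (2014), 411--464.

\bibitem{Xie}
J.~Xie,
The existence of Zariski dense orbits for endomorphisms of projective
surfaces,
arXiv:1905.07021.

\end{thebibliography}

\end{document}
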